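# Drawing the Line at Any Threshold: Optimal Veto Cores for Collective Consent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong et al. (2026) combine minority protection with majority support in the *Approval-Weighted Veto Core* (AWVC), and ask whether other approval thresholds, such as 2/3, admit a natural solution concept. We give one for every threshold below one and characterize the resulting family axiomatically. We also determine exactly the least veto power compatible with minority protection and support monotonicity. For all thresholds of at least 1/2, we identify the most permissive concepts satisfying four axioms, both with and without exclusive unanimity. In particular, this characterizes AWVC. Finally, we extend the veto-budget characterization of Dong et al. from scaling factors $\omega\ge1$ to all positive budgets.

## 1 Introduction

High-stakes decisions often require more than a bare majority. Constitutional amendments are a familiar example, and one may want the same safeguard before an autonomous system is allowed to act. Yet a quota alone does little for a small group on which an option imposes serious harm.

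Dong et al. (2026) study this tension in their model of *collective consent*. They give three reasons to block a candidate: it lacks sufficient support, it disproportionately harms a minority, or a decisively better candidate exists. Their central theorem combines the first two. It states that AWVC has approval threshold $1/2$ and lets $s\le n/2$ out of $n$ voters veto an $s/(n-s)$ share of the candidates. Veto power thus rises smoothly from nearly proportional to complete. They leave other thresholds open, and their theorem does not say whether the excess over $s/n$ is necessary. We therefore ask: *For a prescribed level of support, how much veto power must coalitions have, and which solution concept should grant it?*

In Section 2, we extend their theorem to every threshold $\alpha\in[0,1)$. For $\alpha=2/3$, it suffices to replace the approval score in AWVC by the number of approvals minus the number of disapprovals.

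In Section 3, we prove optimality. For polytopes of candidates, the least veto power of any support monotone refinement of the disapproval veto core is exactly $s/(n-s+1)$. We obtain the exact optimum for finite candidate sets and for group versions of support monotonicity as well. We then characterize our concepts by axioms that mention no approval threshold, and extend the characterization to all three blocking principles.

In Section 4, we show that four parameter-free axioms on blocking coalitions allow only our family and the threshold concepts. We also settle the two questions that Dong et al. leave open about veto budgeting games: the case $\omega<1$, and the efficient computation of stable allocations. Related work is discussed in Appendix A, and all proofs are in Appendix B.

### 1.1 Preliminaries

We use the model of Dong et al. The candidate set $C$ is either finite, with $m\ge2$ elements and $\mu(X)=|X|/m$, or a polytope of positive dimension with normalized Lebesgue measure $\mu$. For polytopes, we read $1/m$ as $0$. We write $\operatorname{dist}$ for the discrete or Euclidean distance, respectively, so every subset of a finite $C$ is closed.

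An *instance* $\mathcal I$ has a finite electorate $N$ of variable size $n\ge1$. Voter $i$ reports a continuous utility function $u_i$ and a threshold $\tau_i$, and *approves* $c$ if $u_i(c)\ge\tau_i$. Let $D(c)$ be the set of voters who disapprove $c$, let $d(c)=|D(c)|$, and let $a(c)=n-d(c)$. Coalitions are non-empty. We write
$$L_i(c)=\{x\in C\mid u_i(x)\le u_i(c)\},\qquad L_S(c)=\bigcup_{i\in S}L_i(c).$$

A *solution concept* $f$ selects a possibly empty set $f(\mathcal I)\subseteq C$ and *blocks* all other candidates. It is the *most permissive* concept with given properties if it has them and contains every concept that does. The three blocking principles are measured as follows.

- **Sufficient support.** The *approval threshold* of $f$ is the largest $\alpha$ such that every selected candidate has $a(c)\ge\alpha n$. The *threshold concept* $f_\alpha$ selects all such candidates.
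- **Minority protection.** A coalition $S$ *can exclude* $T\subseteq C$ if it has reports under which all of $T$ is blocked, whatever the others report. A set is *well-behaved* if some continuous utility function ranks it strictly below its complement. Every non-empty closed $T$ is well-behaved, via $\operatorname{dist}(\cdot,T)$. The *veto power* $v_f(s)$ is the supremum of all $\nu\in[0,1]$ such that any $s$ out of $n$ voters can exclude any well-behaved set of measure at most $\nu$.
- **Decisively better candidates.** Let $U$ be the set of unanimously approved candidates. *Exclusive unanimity* requires $f(\mathcal I)\subseteq U$ whenever $U\ne\emptyset$. *Unanimous approval consistency* requires equality in that case.

The *$\omega$-disapproval veto core* ($\omega$-DVC) blocks $c$ if $\mu(L_S(c))<\omega|S|/n$ for some coalition $S\subseteq D(c)$, and DVC is the case $\omega=1$. AWVC instead uses the condition $a(c)\,\mu(L_S(c))<|S|$.

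Let $\#(c,e)$ count the voters who disapprove $e$ and strictly prefer $c$ to $e$. Write $c\mathrel Re$ if $\#(c,e)\ge\#(e,c)$. The composition $\mathrm{DSS}\circ f$ with the *disapproval Smith set* selects the members of $f(\mathcal I)$ that reach all other members along $R$-paths inside $f(\mathcal I)$.

## 2 Sufficient Support: Veto Cores for Every Threshold

Under $\omega$-DVC, a coalition blocks $c$ if it can afford $L_S(c)$. We discount the price of this set in proportion to the disapproval of $c$.

**Definition 1 (support-weighted veto core).** Let $\omega>0$ and $\gamma\ge0$. Under $V_{\omega,\gamma}$, a coalition $S\subseteq D(c)$ blocks $c$ if
$$\omega|S|>\bigl(n-\gamma\, d(c)\bigr)\,\mu(L_S(c)).$$
The concept selects all candidates that no coalition blocks. For $\alpha\in[0,1)$, we call $V_{1,\alpha/(1-\alpha)}$ the *$\alpha$-AWVC*.

Thus $V_{\omega,0}$ is $\omega$-DVC and $V_{1,1}$ is AWVC. Theorems 4 and 5 of Dong et al. are the case $\omega=\gamma=1$ of the following result.

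**Theorem 1.** *Let $\omega>0$, $\gamma\ge0$, and $\alpha=\max\{0,1-\frac1{\omega+\gamma}\}$.*

1. *$V_{\omega,\gamma}$ has approval threshold $\alpha$.*
2. *For $1\le s\le(1-\alpha)n$, its veto power is $\frac{\omega s}{n-\gamma s}$, rounded up to a multiple of $1/m$ if $C$ is finite.*
3. *$(\omega+\gamma)\text{-DVC}\subseteq V_{\omega,\gamma}\subseteq\omega\text{-DVC}$.*
4. *$\mathrm{DSS}\circ V_{\omega,\gamma}$ satisfies unanimous approval consistency and has approval threshold $\alpha$. It has the veto power in part 2 whenever also $s\le n/2$.*

The veto power of $\alpha$-AWVC is therefore close to $s/n$ for small coalitions and reaches $1$ at $s=(1-\alpha)n$.

| Threshold | $\gamma$ | $n-\gamma d(c)$ | Veto power |
|---|---|---|---|
| $0$ (DVC) | $0$ | $a(c)+d(c)$ | $s/n$ |
| $1/2$ (AWVC) | $1$ | $a(c)$ | $s/(n-s)$ |
| $2/3$ | $2$ | $a(c)-d(c)$ | $s/(n-2s)$ |
| $3/4$ | $3$ | $a(c)-2d(c)$ | $s/(n-3s)$ |

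Many curves share these endpoints. The next two sections show what singles out ours.

## 3 Combining Blocking Principles Optimally

### 3.1 The Least Possible Veto Power

Dong et al. show that under AWVC, a blocked candidate is never rescued by the arrival of a disapprover. We extend this property to groups.

**Definition 2.** Let $\gamma\ge1$. A concept is *$\gamma$-support monotone* if a blocked candidate remains blocked whenever a group of voters joins of which at least a $1/\gamma$ fraction disapproves it.

The case $\gamma=1$ is their axiom. The case $\gamma=2$ says that a group cannot rescue a candidate unless a strict majority of the group approves it.

AWVC was designed to reach a threshold while inflating the power of minorities only mildly. We determine how much inflation is unavoidable, with no assumption on the form of the concept.

**Theorem 2.** *Let $\omega>0$, $\gamma\ge1$, and $1-\frac1{\omega+\gamma}\le\alpha<1$. Consider all $\gamma$-support monotone concepts $f\subseteq\omega\text{-DVC}$ with approval threshold $\alpha$. For $1\le s\le(1-\alpha)n$, put $n_\sigma=n-\lfloor\gamma(s-\sigma)\rfloor$. The minimum of $v_f(s)$ over these concepts is*
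$$\frac{\omega s}{n-\lfloor\gamma(s-1)\rfloor}$$
*if $C$ is a polytope. If $C$ is finite, the minimum is $(q+1)/m$, where*
$$q=\max_{\sigma\in\{1,\dots,s\}}\left\lfloor\frac s\sigma\left(\left\lceil\frac{\omega\sigma m}{n_\sigma}\right\rceil-1\right)\right\rfloor .$$
*A single concept attains the minimum for all $n$ and $s$. The lower bounds hold regardless of the approval threshold.*

For $\omega=\gamma=1$ and polytopes, the optimum is $s/(n-s+1)$. Hence the denominator of AWVC can be improved by one voter and no further. In general, the optimal denominator for polytopes differs from that in Theorem 1 by less than $\gamma+1$.

### 3.2 The Most Permissive Concept

The lower bounds arise because a coalition can divide the unwanted candidates among its members, each of whom pretends to dislike her part the most. It seems undesirable that a minority should need such tactics to obtain its full protection. This motivates the second of the following axioms.

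- **$\omega$-proportional veto.** Every coalition $S$ can exclude every closed set of measure less than $\omega|S|/n$.
- **Sincere veto.** If a coalition $S\subseteq D(c)$ can exclude $L_S(c)$, then $c$ is already blocked under the actual reports.
- **Replication invariance.** Replacing every voter by $k$ copies does not change the outcome.

When sincere veto fails, some disapprovers of a selected candidate $c$ can misreport and thereby guarantee that they all prefer every selected candidate to $c$.

**Theorem 3.** *Let $\omega>0$ and $\gamma\ge1$. Then $V_{\omega,\gamma}$ is the most permissive concept satisfying $(\omega+\gamma/m)$-proportional veto, sincere veto, replication invariance, and $\gamma$-support monotonicity.*

The term $\gamma/m$ vanishes for polytopes. For finite sets, it disappears if we let $C$ vary and require *clone invariance*: replacing every candidate by the same number of tied copies selects exactly the copies of the previously selected candidates.

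**Corollary 1.** *Let $\alpha\in[\frac12,1)$. For polytopes, and among clone invariant concepts for finite sets, $\alpha$-AWVC is the most permissive concept satisfying $1$-proportional veto, sincere veto, replication invariance, and $\frac\alpha{1-\alpha}$-support monotonicity.*

The threshold is thus a consequence of the axioms. Given the other axioms, the original support monotonicity forces majority support, and $2$-support monotonicity forces two-thirds support.

### 3.3 Adding Relational Blocking

Fix $\gamma\ge1$, and let $z(c,e)$ count the voters who approve $c$ but not $e$. We say that $e$ *undercuts* $c$ if some disapprover of $c$ approves $e$ and, in addition, $z(c,e)=0$ or $z(c,e)<(\gamma-1)d(c)$. For $\gamma=1$, this means that the approvers of $e$ strictly contain those of $c$. Let $V^+_{\omega,\gamma}$ select the members of $V_{\omega,\gamma}$ that no $e\in C$ undercuts.

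**Theorem 4.** *$V^+_{\omega,\gamma}$ is the most permissive concept satisfying exclusive unanimity and the four axioms of Theorem 3. It satisfies unanimous approval consistency and has the approval threshold and veto power given in Theorem 1.*

All three principles can therefore be met together with support monotonicity, at every threshold in $[\frac12,1)$.

## 4 Explaining Consent Through Witnesses and Veto Budgets

### 4.1 A Witness-Based Characterization

We now characterize the whole family, including thresholds below $1/2$, by axioms without parameters.

An *objection* is a triple $(\mathcal I,c,S)$ with a coalition $S\subseteq D(c)$. Its *type* is $(n,d,s,\ell)=(n,d(c),|S|,\mu(L_S(c)))$. A *witness function* for $f$ declares that each objection *succeeds* or *fails*, such that $c$ is blocked exactly when some objection to it succeeds. We consider four axioms.

- **Monotonicity.** If an objection of type $(n,d,s,\ell)$ succeeds, so does every objection of type $(n,d',s',\ell')$ with $d'\ge d$, $s'\ge s$, and $\ell'\le\ell$.
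- **Reinforcement.** Let $S_1,S_2$ object to $c$ in disjoint electorates, with $L_{S_1}(c)=L_{S_2}(c)$. If both succeed or both fail, the same holds for $S_1\cup S_2$ in the combined electorate.
- **Pooling.** If objections of types $(n,d,s_1,\ell_1)$ and $(n,d,s_2,\ell_2)$ both succeed or both fail, the same holds for every objection of type $(n,d,s_1+s_2,\ell_1+\ell_2)$.
- **Continuity.** If type $(n,d,s,\ell)$ succeeds, so does $(kn+1,kd,ks,\ell)$ for some $k$. If $C$ is a polytope and $\ell<1$, so does $(n,d,s,\ell')$ for some $\ell'>\ell$.

Monotonicity implies that only the type matters, but prescribes no formula. Pooling says that groups with separate grievances neither gain nor lose by merging them.

**Theorem 5.** *A witness function satisfies these four axioms if and only if one of the following holds.*

1. *For some $\omega>0$ and $\gamma\ge0$, an objection succeeds exactly when $\omega s>(n-\gamma d)\ell$, so that $f=V_{\omega,\gamma}$.*
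2. *For some $\alpha\in[0,1]$, an objection succeeds exactly when $n-d<\alpha n$, so that $f=f_\alpha$.*

*In particular, for polytopes and $\alpha\in[0,1)$, the $\alpha$-AWVC is the only concept with such a witness function, approval threshold $\alpha$, and $\lim_{n\to\infty}n\,v_f(1)=1$.*

### 4.2 Veto Budgeting Games with Arbitrary Budgets

In the *veto budgeting game* with budget $b>0$, voter $i$ chooses a measurable $\lambda_i:C\to[0,1]$ with $\int\lambda_i\,d\mu<b$. The surviving candidates are $W(\lambda)=\{x\mid\sum_i\lambda_i(x)<1\}$. Voter $i$ receives $p_i(W(\lambda))=\inf_{x\in W(\lambda)}u_i(x)$, where $\inf\emptyset=\infty$.

Let $W(\lambda'_S)$ be the outcome when $S$ plays $\lambda'_S$ and the others spend nothing, which is the worst response for $S$. We call $\lambda'_S$ an *$\varepsilon$-deviation* from $\lambda$ if $p_i(W(\lambda'_S))\ge p_i(W(\lambda))+\varepsilon$ for all $i\in S$. It is *against $c$* if $S\subseteq D(c)$ and $c\notin W(\lambda'_S)$. This is the sense in which Dong et al. use disapproval-restricted deviations in their proof. A deviation is *admissible* if it is against $c$ or leaves $c$ in $W(\lambda'_S)$.

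**Theorem 6.** *Fix an instance, a candidate $c$, and any $b>0$.*

1. *If $\mu(L_S(c))<b|S|$ for some coalition $S\subseteq D(c)$, then for some $\varepsilon>0$, every $\lambda$ with $c\in W(\lambda)$ admits an $\varepsilon$-deviation against $c$.*
2. *Otherwise, for every $\varepsilon>0$, some $\lambda$ with $c\in W(\lambda)$ has no admissible $\varepsilon$-deviation.*

*If $C$ is finite, one allocation in part 2 works for all $\varepsilon$, and for rational $b$ it can be computed in polynomial time. In this allocation, no voters can exchange payments so that each of them pays for candidates she likes less.*

Taking $b=\omega/n$ characterizes $\omega$-DVC for all $\omega>0$, whereas Dong et al. require $\omega\ge1$. Taking $b=\omega/(n-\gamma d(c))$ characterizes $V_{\omega,\gamma}$, where candidates with $n\le\gamma d(c)$ are blocked outright.

## 5 Discussion

Every approval threshold below one can be combined smoothly with proportional minority protection. Support monotonicity essentially dictates the resulting veto power, and further axioms identify the concept itself. Two questions remain. First, sincere veto rules out only manipulations that succeed against every response, and stronger incentive properties deserve study. Second, we do not address how to compute the entire selected set for polytopes.

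## A Related Work

**Collective Consent.** The model, the blocking principles, $\omega$-DVC, AWVC, and the budgeting game are due to Dong et al. (2026), who adapt witness functions from Dong and Peters (2026). Our proof of Theorem 1 extends their arguments. Their witness theorem gives an inclusion in $\omega$-DVC under a locality axiom that the blocking coalitions of AWVC violate. Theorem 5 uses a stronger monotonicity axiom, replaces locality, and gives an exact classification.

**The Proportional Veto Core.** Moulin (1981, 1982) showed that proportional veto power is the most that non-emptiness allows. Theorem 2 bounds veto power from the other side. Its finite case uses cyclic profiles in Moulin's style. Lemma 1 is his sequential veto argument, which Chooi et al. (2026) and Dong et al. also use for infinite candidate sets. Other extensions concern approval ballots (Halpern et al., 2025), committees (Aziz et al., 2026), and rankings (Micha and Kizilkaya, 2026).

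**Matchings and Budgets.** Ianovski and Kondratev (2023) and Kizilkaya and Kempe (2023) describe veto cores by flows and fractional matchings. The latter turn a matching into a veto order by an exchange argument. Dong et al. suggest adapting such methods to their game. Theorem 6 follows this suggestion, using an optimal matching.

**Axiomatic Methods.** Sincere veto restricts to disapprovers the requirement that outcomes lie in the core of a rule's own effectivity function (see Moulin and Peleg, 1982). Reinforcement, continuity, and the separation argument for Theorem 5 follow the approach of Young (1975).

## B Proofs

### B.1 Two Lemmas

**Lemma 1.** *Fix the reports of a coalition $S$ and some $b>0$. Let $X(b)$ be the set of all $c$ such that $\mu(L_{S'}(c))<b|S'|$ for some coalition $S'\subseteq S$. Then every closed $T\subseteq X(b)$ has $\mu(T)<b|S|$.*

*Proof.* We first show $\mu(T)\le b|S|$, for which we may assume $b|S|<1$. Start with the capacity function $h\equiv1$. In turn, each $i\in S$ picks $t_i$ with
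$$\int_{\{u_i<t_i\}}h\,d\mu\le b\le\int_{\{u_i\le t_i\}}h\,d\mu.$$
She removes mass $b$ from $h$, namely all of it on $\{u_i<t_i\}$ and a suitable fraction on $\{u_i=t_i\}$. If $h(c)>0$ at the end, then $u_i(c)\ge t_i$ for all $i$, so each voter removed her mass inside $L_i(c)$. Hence $\mu(L_{S'}(c))\ge b|S'|$ for all $S'\subseteq S$. Thus $X(b)\subseteq\{h=0\}$, a set of measure at most $b|S|$.

For strictness, note that $c_k\to c$ implies $\limsup_kL_{S'}(c_k)\subseteq L_{S'}(c)$. So $c\mapsto\mu(L_{S'}(c))$ is upper semicontinuous. The sets $X(b')$ with $0<b'<b$ are therefore open, and they increase to $X(b)$. One of them contains the compact set $T$, which gives $\mu(T)\le b'|S|<b|S|$. ∎

**Lemma 2.** *Let $f$ be $\gamma$-support monotone, and let $S'\subseteq S\subseteq D(c)$ be coalitions. There is an electorate $N'$ with $S'\subseteq N'\subseteq N$ and*
$$|N'|=\max\{|S'|,\ n-\lfloor\gamma|S\setminus S'|\rfloor\}$$
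*such that $c$ is blocked in $\mathcal I$ whenever it is blocked in the restriction of $\mathcal I$ to $N'$.*

*Proof.* Remove $S\setminus S'$, and then remove voters outside $S$ until the stated size is reached. This is possible because $\gamma\ge1$. The removed group has at most $\gamma|S\setminus S'|$ members, of whom at least $|S\setminus S'|$ disapprove $c$. Adding it back cannot rescue $c$. ∎

### B.2 Proof of Theorem 1

Write $V=V_{\omega,\gamma}$. For a coalition $S$ of size $s$ and a measurable set $T$, consider the inequality
$$\omega s>(n-\gamma s)\,\mu(T).\tag{1}$$

**Sufficiency of (1).** If (1) holds, $S\subseteq D(c)$, and $L_S(c)\subseteq T$, then $S$ blocks $c$. Indeed,
$$(n-\gamma d(c))\,\mu(L_S(c))\le\max\{0,(n-\gamma s)\mu(T)\}<\omega s.$$
So $S$ can exclude every well-behaved $T$ satisfying (1), by ranking it last and approving nothing.

**Necessity of (1).** Let $T$ be closed and violate (1). Then $b=\omega/(n-\gamma s)$ is positive and $\mu(T)\ge bs$. For any reports of $S$, Lemma 1 gives some $c\in T\setminus X(b)$. Let all other voters report $-\operatorname{dist}(\cdot,c)$ and approve only $c$. We call this the *defending response*. Now $D(c)\subseteq S$, and every coalition $S'\subseteq D(c)$ satisfies
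$$\omega|S'|\le(n-\gamma s)\,\mu(L_{S'}(c))\le(n-\gamma d(c))\,\mu(L_{S'}(c)).$$
Thus $c$ is selected. Hence $S$ can exclude a closed set exactly when (1) holds. Together with sufficiency for well-behaved sets, this proves part 2.

**Approval threshold.** If $(\omega+\gamma)d(c)>n$, then (1) holds for $S=D(c)$ and $T=C$, so $c$ is blocked. Conversely, let all voters report $-\operatorname{dist}(\cdot,c)$, with $d=\lfloor(1-\alpha)n\rfloor$ of them approving nothing and the others approving only $c$. In this *boundary instance*, $L_S(c)=C$ and $\omega|S|\le\omega d\le n-\gamma d$ for all coalitions $S\subseteq D(c)$. So $c$ is selected, and letting $n\to\infty$ proves part 1.

**Inclusions.** The second inclusion follows from $n-\gamma d(c)\le n$. If $(\omega+\gamma)$-DVC selects $c$, then $d(c)\le n/(\omega+\gamma)$, since otherwise $D(c)$ would block it. Hence $n-\gamma d(c)\ge\omega n/(\omega+\gamma)$, and no coalition blocks $c$ under $V$.

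**Composition.** Since $\mathrm{DSS}\circ V\subseteq V$, the lower bounds on the threshold and veto power carry over. For the upper bounds, it suffices that $c\mathrel Re$ for all $e\ne c$ in the two instances above. In the boundary instance, $\#(e,c)=0$. Under the defending response with $s\le n/2$, we have $\#(c,e)\ge n-s\ge s\ge\#(e,c)$.

Finally, $U\subseteq V(\mathcal I)$. For $c\in U$, we have $\#(e,c)=0$ for all $e$, and $\#(c,e)>0$ for $e\notin U$. So each member of $U$ reaches every candidate, and no $R$-edge enters $U$ from outside. ∎

### B.3 Proof of Theorem 2

Since $n\ge(\omega+\gamma)s$ and $\gamma\ge1$, we have $n_\sigma\ge\omega s+\sigma$. For finite $C$, put $t_\sigma=\lceil\omega\sigma m/n_\sigma\rceil-1$ and $\rho=\max_\sigma t_\sigma/\sigma$. Then $q=\lfloor\rho s\rfloor<m$.

**Lower bounds.** Let $f\subseteq\omega\text{-DVC}$ be $\gamma$-support monotone, and let the $s$ members of $S$ approve nothing. By Lemma 2, whatever the others report, $c$ is blocked if some $S'\subseteq S$ of size $\sigma$ has
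$$\mu(L_{S'}(c))<\omega\sigma/n_\sigma.\tag{2}$$

Let $C$ be a polytope and $\mu(T)<\omega s/n_1$. Choose an open $O\supseteq T$ satisfying the same bound. Using slightly overlapping parallel slabs, cover $O$ by open sets $O_i$, $i\in S$, each of measure less than $\omega/n_1<1$. Voter $i$ reports $-\operatorname{dist}(\cdot,C\setminus O_i)$. Every $c\in O_i$ has $L_i(c)\subseteq O_i$, so (2) holds for $S'=\{i\}$. Thus $S$ excludes $T$.

Let $C$ be finite. We show that $S$ can exclude any $q$ candidates $x_0,\dots,x_{q-1}$, and may assume $q\ge1$. Choose $\sigma$ attaining $\rho$ and write $t=t_\sigma$, so that $t\le q\le st/\sigma$. Number the members of $S$ by $j=0,\dots,s-1$. From the bottom upwards, voter $j$ ranks $x_{\lfloor jq/s\rfloor},x_{\lfloor jq/s\rfloor+1},\dots$, with indices modulo $q$, followed by all other candidates.

The points $jq/s$ are equally spaced on the circle $\mathbb R/q\mathbb Z$. For each index $p$, the arc $[p-t+1,p+1)$ therefore contains at least $\lfloor ts/q\rfloor\ge\sigma$ of them. The corresponding voters have $L_j(x_p)\subseteq\{x_{p-t+1},\dots,x_p\}$. Since $t/m<\omega\sigma/n_\sigma$, condition (2) holds for $x_p$.

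**An optimal concept.** Let $g$ block $c$ if $a(c)<\alpha n$, or if some coalition $S'\subseteq D(c)$ has
$$\omega|S'|>\bigl(n-\lfloor\gamma(d(c)-|S'|)\rfloor\bigr)\,\mu(L_{S'}(c)).\tag{3}$$
Then $V_{\omega,\gamma}\cap f_\alpha\subseteq g\subseteq\omega\text{-DVC}\cap f_\alpha$. Boundary instances with $\lfloor(1-\alpha)n\rfloor$ disapprovers show that $g$ has approval threshold exactly $\alpha$.

Suppose that $n'$ voters join, of whom $d'\ge n'/\gamma$ disapprove $c$. The floor in (3) grows by at least $n'$, so (3) is preserved. As $1/\gamma\ge1-\alpha$, the inequality $a(c)<\alpha n$ is preserved too. Hence $g$ is $\gamma$-support monotone.

Now fix any reports of $S$, and let all other voters approve everything. Then $d(c)\le s\le(1-\alpha)n$ for all $c$, so every blocked candidate satisfies (3) and hence (2). For polytopes, $n_\sigma\ge n_1$ shows that all blocked candidates lie in $X(\omega/n_1)$. By Lemma 1, no closed set of measure $\omega s/n_1$ is excluded. For finite $C$, (2) gives $|L_{S'}(c)|\le t_\sigma\le\rho\sigma$. So the blocked candidates lie in $X(b)$ for every $b>\rho/m$, and by Lemma 1 there are at most $q$ of them. ∎

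### B.4 Proofs of Theorem 3 and Corollary 1

Put $\hat\omega=\omega+\gamma/m$.

**$V_{\omega,\gamma}$ satisfies the axioms.** If $T$ is non-empty and closed with $\mu(T)<\hat\omega s/n$, then $\mu(T)\ge1/m$ gives
$$(n-\gamma s)\mu(T)<\hat\omega s-\gamma s/m=\omega s.$$
So (1) holds, which proves proportional veto. If $S\subseteq D(c)$ can exclude the closed set $T=L_S(c)$, then (1) holds by its necessity, and $S$ blocks $c$ by its sufficiency. This proves sincere veto.

In a replicated instance, a blocking coalition remains blocking if we add all copies of its members. For such coalitions, both sides of the blocking inequality scale by $k$, which proves replication invariance. Finally, a joining group as in Definition 2 does not increase $n-\gamma d(c)$, so blocking coalitions remain blocking.

**Maximality.** Let $f$ satisfy the axioms. Proportional veto and sincere veto give $f\subseteq\hat\omega\text{-DVC}$. Suppose that $S$ blocks $c$ under $V_{\omega,\gamma}$, and write $s=|S|$, $d=d(c)$, $T=L_S(c)$, and $\ell=\mu(T)$.

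Cover $T$ by non-empty closed sets $T_1,\dots,T_j$, each of measure $\eta=\ell/j$, such that
$$\eta<\hat\omega\qquad\text{and}\qquad\frac{(n-\gamma d)\ell}{s}+\gamma\eta<\hat\omega.\tag{4}$$
For finite $C$, singletons work, because $\eta=1/m$, $\gamma\ge1$, and $(n-\gamma d)\ell<\omega s$. For polytopes, take $j$ large, slice $T$ by parallel hyperplanes, and add $c$ to each slice.

Replicate the instance $k$ times, where $k$ is a large multiple of $j$. Let $\tilde S$ consist of the $ks$ copies of members of $S$, and let $\sigma=ks/j$. Apply Lemma 2 to $\tilde S$ and the set of all disapprovers of $c$. By replication invariance, it suffices to show that $c$ is blocked in the resulting electorate $N'$, whose size is
$$n'=\max\{ks,\ kn-\lfloor\gamma k(d-s)\rfloor\}.$$
By sincere veto, it suffices in turn that $\tilde S$ can exclude $T$ in $N'$.

Split $\tilde S$ into groups $G_1,\dots,G_j$ of size $\sigma$. The members of $G_r$ approve nothing and report $\operatorname{dist}(\cdot,T_r)$. Fix any reports of $N'\setminus\tilde S$ and any $x\in T_r$. Lemma 2, applied to $G_r\subseteq\tilde S\subseteq D(x)$, yields an electorate that contains $G_r$ and has size
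$$n''=\max\{\sigma,\ n'-\lfloor\gamma(ks-\sigma)\rfloor\}\le\max\{\sigma,\ k(n-\gamma d)+\gamma\sigma+2\}.$$
Since $\eta k/\sigma=\ell/s$, inequality (4) gives, for large $k$,
$$\frac{\eta\, n''}{\sigma}\le\max\Bigl\{\eta,\ \frac{(n-\gamma d)\ell}{s}+\gamma\eta+\frac{2\eta}\sigma\Bigr\}<\hat\omega.$$
As $\mu(L_{G_r}(x))=\eta$, the group $G_r$ blocks $x$ under $\hat\omega$-DVC in that electorate. So $f$ blocks $x$ there, and hence also in $N'$. Thus $\tilde S$ excludes $T$, and $f\subseteq V_{\omega,\gamma}$. ∎

**Corollary 1.** Let $\gamma=\alpha/(1-\alpha)$. For polytopes, the claim is Theorem 3. For finite sets, $V_{1,\gamma}$ satisfies the axioms by Theorem 3, and it is clone invariant because cloning preserves each $\mu(L_S(c))$. If $f$ also has these properties, clone every candidate $r$ times and apply Theorem 3. This gives $f\subseteq V_{1-\gamma/(rm),\gamma}$ for all large $r$. Since the blocking inequality is strict, $f\subseteq V_{1,\gamma}$. ∎

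### B.5 Proof of Theorem 4

**Guarantees.** In the boundary instance, the disapprovers of $c$ approve nothing, so $c$ is not undercut. The defending response is used only when $n>\gamma s$. There, every $e\ne c$ has
$$z(c,e)\ge n-s>(\gamma-1)s\ge(\gamma-1)d(c)\ge0,$$
so again $c$ is not undercut. Hence $V^+_{\omega,\gamma}$ has the threshold and veto power of $V_{\omega,\gamma}$, and each coalition can exclude the same closed sets under both. As $V^+_{\omega,\gamma}\subseteq V_{\omega,\gamma}$, proportional veto and sincere veto follow.

Undercutting is unaffected by replication. It also persists when $a'$ approvers and $d'$ disapprovers of $c$ join with $a'\le(\gamma-1)d'$, because $z(c,e)$ grows by at most $a'$. For $\gamma=1$, it stays zero. For $\gamma>1$, undercutting implies $z(c,e)<(\gamma-1)d(c)$, and this inequality is preserved. Finally, members of $U$ are neither blocked nor undercut, and each of them undercuts every candidate outside $U$.

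**Maximality.** Let $f$ satisfy the five axioms. By Theorem 3, $f\subseteq V_{\omega,\gamma}$. Suppose that $e$ undercuts $c$. Choose $k$ with $k\,z(c,e)\le(\gamma-1)(k\,d(c)-1)$, and replicate $k$ times. Keep only the voters who approve both candidates, together with one disapprover of $c$ who approves $e$. Now $e$ is unanimously approved and $c$ is not, so $f$ blocks $c$.

The removed group has $k\,d(c)-1$ disapprovers and $k\,z(c,e)$ approvers of $c$, so adding it back keeps $c$ blocked. By replication invariance, $f$ blocks $c$ in the original instance. ∎

### B.6 Proof of Theorem 5

Both listed conditions satisfy monotonicity. Each is a single strict inequality, which gives continuity, and each is linear in $(n,d,s)$, which gives reinforcement. The first is linear in $(s,\ell)$ and the second does not involve $(s,\ell)$, which gives pooling.

Conversely, assume the axioms. By monotonicity, the *status* of an objection, success or failure, depends only on its type. For each possible measure $\ell$, fix a closed $T\ni c$ of measure $\ell$. The reports $\operatorname{dist}(\cdot,T)$ realize all types $(n,d,s,\ell)$ with $1\le s\le d\le n$. Hence reinforcement applies to any two types with equal $\ell$. In particular, multiplying $(n,d,s)$ by a positive integer preserves the status.

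**Reduction to two variables.** For rational $\ell>0$, we claim that the status depends only on $x=d/n$ and $y=s/(n\ell)$. Take two types with the same $(x,y)$, and scale them to $(n,d,s,\ell)$ and $(n,d,s',\ell')$. Write $\ell=j\eta$ and $\ell'=j'\eta$ with positive integers $j,j'$, taking $\eta=1/m$ if $C$ is finite. Then $s/j=s'/j'$, and after further scaling this value is an integer $\sigma$. By repeated pooling, both types have the status of $(n,d,\sigma,\eta)$.

The pairs $(x,y)$ that occur are the rational points of a convex region $\Omega$. It is given by $0<x\le1$ and $y>0$, together with $y\le mx$ if $C$ is finite. Let $P$ and $F$ be the successful and the failing points. Any finitely many points are realized with a common $n$ and a common $\ell$, namely $\ell=1/m$ or a sufficiently small $\ell$. The axioms therefore give three facts:

- $P$ and $F$ are closed under rational convex combinations.
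- $P$ is upward closed among the rational points of $\Omega$.
- If $p\in P$, then $tp\in P$ for some $0<t<1$.

**Separation.** If $P$ or $F$ is empty, we obtain case 2 with $\alpha=0$ or $\alpha=1$, respectively. Otherwise, their convex hulls are disjoint. Indeed, a common point would give a feasible linear system with rational coefficients, and a rational solution would give a point of $P\cap F$. So there are $(A,B)\ne0$ and $E$ with $Ax+By\ge E$ on $P$ and $Ax+By\le E$ on $F$.

By the last two facts, each of $P$ and $F$ contains all rational points of some non-empty open subset of $\Omega$. The separating line therefore meets the interior of $\Omega$. Upward closedness near an interior point of the line gives $A,B\ge0$, and hence $E>0$. Normalize $E=1$. By the third fact, no point of the line lies in $P$.

An objection thus succeeds exactly when $Ax+By>1$, that is, when $Bs>(n-Ad)\ell$. If $B>0$, this is case 1. If $B=0$, then $A>1$, and it is case 2 with $\alpha=1-1/A$.

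**Remaining measures.** If $\ell$ is zero or irrational, then $C$ is a polytope. By monotonicity and continuity, $(n,d,s,\ell)$ succeeds exactly when $(n,d,s,\ell')$ does for some rational $\ell'\in(\ell,1]$. The conditions in cases 1 and 2 share this property, so the description extends to all $\ell$.

For the last assertion, $n\,v_f(1)$ tends to $\omega$ in case 1 by Theorem 1, and to $0$ or $\infty$ in case 2. So we are in case 1 with $\omega=1$, and the threshold determines $\gamma$. ∎

### B.7 Proof of Theorem 6

**Part 1.** The sets $L^\varepsilon=\bigcup_{i\in S}\{u_i<u_i(c)+\varepsilon\}$ decrease to $L_S(c)$ as $\varepsilon\downarrow0$. Choose $\varepsilon$ with $\mu(L^\varepsilon)<b|S|$, and let each member of $S$ pay $1/|S|$ on $L^\varepsilon$. This removes $c$ and gives each $i\in S$ at least $u_i(c)+\varepsilon\ge p_i(W(\lambda))+\varepsilon$.

**Part 2: the allocation.** We let voters spend at most $b'=(1-\eta)b$, where $\eta\in(0,1)$ is chosen as follows.

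- For finite $C$, no multiple of $1/m$ may lie in $[b's,bs)$ for any $s\in\{1,\dots,n\}$.
- For a polytope, choose $\delta>0$ such that points at distance less than $\delta$ differ by less than $\varepsilon$ in every utility. By convexity, all open balls of radius $\delta/2$ centered in $C$ have $\mu$-measure at least some $\theta>0$. We require $\eta bn\le\theta$.

Partition $C$ into the finitely many cells generated by the sets $L_i(c)$. Give each disapprover supply $b$, give each cell its measure as capacity, and join $i$ to the cells in $L_i(c)$. Since $\mu(L_S(c))\ge b|S|$ for all coalitions $S\subseteq D(c)$, the max-flow min-cut theorem routes all supply. Scaling this flow by $1-\eta$ shows that the following constraints are feasible:

- $\lambda_i\ge0$, $\lambda_i=0$ outside $L_i(c)$, and $\sum_i\lambda_i\le1$.
- $\int\lambda_i\,d\mu\le b'$ for all $i$, with equality for $i\in D(c)$.
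- If $C$ is finite, $\sum_i\lambda_i(c)\le1-\eta$.

Fix $M$ larger than all utilities, and choose a feasible $\lambda$ that maximizes $\sum_i\int(M-u_i)\lambda_i\,d\mu$. A maximizer exists because the feasible set is closed, bounded, and convex in $L^2(\mu)^n$, hence weakly compact. Take representatives that satisfy the first constraint everywhere. Let
$$Y=\Bigl\{x\ \Big|\ \sum_i\lambda_i(x)<1\Bigr\},\qquad t_i=\min\bigl\{u_i(c),\ \operatorname*{ess\,inf}_Yu_i\bigr\},$$
where the essential infimum over a null set is $\infty$. Optimality has two consequences.

**(A)** *$\lambda_i$ vanishes almost everywhere on $\{u_i>t_i\}$.* Otherwise, it has positive mass on $\{u_i>t\}$ for some $t\in(t_i,u_i(c))$. The set $Y\cap\{u_i<t\}$ has positive measure and lies in $L_i(c)\setminus\{c\}$. Moving a little of that mass there increases the objective.

**(B)** *If $\int\lambda_i\,d\mu<b'$, then $i$ approves $c$ and $t_i=u_i(c)$.* The first assertion follows from the constraints. If $t_i<u_i(c)$, additional spending on $Y\cap\{u_i<u_i(c)\}$ increases the objective.

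For polytopes, we modify $\lambda$ on a null set. We raise the total payment to $1$ on $Y\cap\bigcup_i\{u_i<t_i\}$, and set all payments at $c$ to zero. In both settings, we now have $c\in W(\lambda)$ and $p_i(W(\lambda))\ge t_i$ for all $i$.

**Part 2: stability.** Suppose that $S$ has an admissible $\varepsilon$-deviation, and put
$$Z=\bigcup_{i\in S}\{u_i\le t_i\},\qquad Z^\varepsilon=\bigcup_{i\in S}\{u_i<t_i+\varepsilon\}.$$
The deviation must pay in full for $Z^\varepsilon$, so $\mu(Z^\varepsilon)<b|S|$. If some member of $S$ spends less than $b'$ in $\lambda$, then by (B) she approves $c$ and $c\in Z^\varepsilon$, contradicting admissibility. So all members spend $b'$, and (A) gives $\mu(Z)\ge b'|S|$. For finite $C$, this contradicts the choice of $\eta$, whatever $\varepsilon$ is.

Let $C$ be a polytope. If $Z^\varepsilon=C$, admissibility forces $S\subseteq D(c)$. Then $1\ge\mu(L_S(c))\ge b|S|>1$, which is impossible. Otherwise, some point of $C$ is at distance at least $\delta$ from the non-empty closed set $Z$. By connectedness, some point is at distance exactly $\delta/2$. Within $C$, the open ball of radius $\delta/2$ around it lies in $Z^\varepsilon\setminus Z$. Hence $\mu(Z^\varepsilon)\ge b'|S|+\theta\ge b|S|$, again a contradiction.

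**Computation.** For finite $C$, stability for all $\varepsilon$ depends only on rankings and approvals, so we may replace utilities by ranks. If $b=P/Q$ with positive integers $P,Q$, then $\eta=1/(2mnP)$ is a valid choice. Thus $\lambda$ is the solution of a linear program of polynomial size. An exchange that moves each participant's payments to candidates she likes less would preserve feasibility and increase the objective, so none exists. ∎
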